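# Unknown Prognostic Scores Identify Finite Mixtures and Principal Causal Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** In each arm of a trial with a cure fraction, the patients who eventually fail are a mixture of two principal strata. Published results separate them by combining monotonicity with a substitutional variable or a Cox model. We show that dimension reduction is enough. Consider a finite mixture in which each component depends on $d$ continuous covariates through its own score of dimension $q<d$. The weights, the scores and the component distributions are all unknown and nonparametric. If the scores are distinct and the components respond to them non-degenerately, then any competing representation differs from the true one by solutions of a single linear functional equation, which generically has only the zero solution. The mixture is therefore identified under the same condition that would be needed if its weights and scores were known. This identifies principal causal effects, in cure models and for general discrete intermediate variables, without monotonicity, principal ignorability, a designated auxiliary variable or a distributional model. We also prove posterior consistency, give an explicit identification formula, and show that weighted always-uncured effects can be estimated at rate $\sqrt n$.

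## 1 Introduction

### 1.1 Motivation

A treatment may prevent an event or merely postpone it. To distinguish the two, Wang et al. (2024) and Torrini et al. (2026) classify patients by their pair of potential cure statuses and compare survival among those who would fail under either treatment. This is an instance of principal stratification (Frangakis and Rubin, 2002), and it inherits the main difficulty of that framework. The data reveal only mixtures of stratum-specific distributions, with unknown weights.

Since Imbens and Rubin (1997), a common response has been to model each component and fit the mixture. It is then hard to tell whether the components were separated by the covariates or by an assumed shape, such as normality or proportional hazards. Most models in use share a much weaker feature than their shape: each component depends on the covariates through a low-dimensional summary, typically a linear predictor. We ask whether this feature alone identifies the mixture.

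### 1.2 Related work

For cure models, Wang et al. (2024) fix the strata probabilities by a monotonicity-type restriction. They then use a substitutional variable, which shifts these probabilities but not the stratum-specific survival. Torrini et al. (2026) keep monotonicity and sufficient follow-up, and replace the substitutional variable by stratum-specific Cox models. They obtain identification outside a meagre set and leave nonparametric methods for future work. Linero et al. (2026) use flexible Bayesian models for different estimands.

In principal stratification more broadly, point identification usually rests on parametric mixtures (Zhang et al., 2009), principal ignorability (Ding and Lu, 2017), or a known auxiliary variable (Ding et al., 2011; Jiang and Ding, 2021). Without monotonicity, Jiang et al. (2016) obtain local identification from multiple trials, and Tong et al. (2025) assume principal ignorability and a known cross-world odds ratio. Chen et al. (2026) give sharp sensitivity bounds beyond principal ignorability.

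The closest results concern nonparametric mixtures. A known variable that shifts only the weights gives partial identification (Henry et al., 2014). Compiani and Kitamura (2016) reach point identification through exclusion restrictions on designated covariates. Kitamura and Laage (2018) allow unrestricted covariate-dependent weights when each component is a regression with an independent additive error. Xiang and Yao (2020) study single-index mixtures with Gaussian components. To our knowledge, no earlier result leaves the weights, the excluded directions and the form of the components all unspecified.

Our scores are stratum-specific versions of the prognostic score of Hansen (2008). The smooth case of our proof adapts Abel's elimination method for functional equations (Pereira and Pirio, 2015, Section 2.1). The linear case uses grids of a kind familiar from the theory of ridge functions (Pinkus, 2015).

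### 1.3 Contributions

The main result, Theorem 1, covers any number of components and any score dimension $q<d$. It reduces a nonlinear identification problem to one linear equation, and shows that bounded nonzero solutions of this equation destroy identification when the components overlap. Linear scores require only continuity, while nonlinear scores require smoothness.

Theorem 2 applies this to cure models. For scalar scores, the condition is that the log-odds between two strata is not additive in their scores. Even without sufficient follow-up, the sign of the always-uncured effect remains identified under a similar condition. Corollary 1 treats general principal stratification. Section 3 turns to inference.

## 2 Causal cure models with prognostic scores

Let $Z\in\{0,1\}$ be the treatment and $X$ the covariates. Write $T(z)\in(0,\infty]$ and $C(z)<\infty$ for the potential failure and censoring times, where $T(z)=\infty$ means cure. We observe independent copies of $(X,Z,Y,\Delta)$, with $Y=T\wedge C$ and $\Delta=\mathbb I(T\le C)$.

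The stratum $G\in\{\mathrm{CC,CU,UC,UU}\}$ records whether a patient is cured or uncured, first under treatment and then under control. Let $\pi_g(x)=\mathbb P(G=g\mid X=x)$, $\bar\pi_g=\mathbb P(G=g)$, $g_1=\mathrm{UC}$ and $g_0=\mathrm{CU}$. With $F_g^{(z)}$ the conditional distribution function of $T(z)$ in stratum $g$,

$$F^{(z)}(t\mid x):=\mathbb P(T(z)\le t\mid X=x)=\pi_{\rm UU}(x)F^{(z)}_{\rm UU}(t\mid x)+\pi_{g_z}(x)F^{(z)}_{g_z}(t\mid x).\tag{1}$$

### 2.1 Causal estimands

We use the estimands of Torrini et al. (2026). The effect on the cure probability is $\delta(x)=\pi_{\rm CU}(x)-\pi_{\rm UC}(x)$. For a set of strata $\mathcal K$, such as $\{\mathrm{UU}\}$ or $\{\mathrm{CU,UC,UU}\}$, and a horizon $t^*$, let

$$\tau_{\mathcal K}(t)=\mathbb P(T(1)>t\mid G\in\mathcal K)-\mathbb P(T(0)>t\mid G\in\mathcal K),\qquad \tau_{\mathcal K}^{\rm RMST}=\int_0^{t^*}\tau_{\mathcal K}(t)\,dt.\tag{2}$$

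### 2.2 Assumptions and identification of the mixture

**Assumption 1 (Design).** Consistency, ignorability, positivity of treatment and conditionally independent censoring hold, and $\mathbb P(C(z)\ge t^*\mid X)>0$. The covariates lie in a connected open set $\mathcal X\subset\mathbb R^d$, whose nonempty open subsets all have positive probability.

By standard arguments, this identifies the left side of (1) for $t\le t^*$ and almost every $x$, hence for every $x$ when it is continuous in $x$. Discrete covariates can be handled by working within their levels.

We first study the mixture problem in general. Fix $1\le q<d$ and a set $\mathcal T\subset\mathbb R$. A *score mixture of order $K$* is a representation

$$F(t\mid x)=\sum_{k=1}^K R_k(t\mid x),\qquad R_k(t\mid x)=\pi_k(x)\,F_k\big(t\mid m_k(x)\big),\qquad t\in\mathcal T,\ x\in\mathcal X.\tag{3}$$

Here $\pi_k\ge0$, each $F_k(\cdot\mid u)$ is a distribution function, and each score $m_k:\mathcal X\to\mathbb R^q$ has a Jacobian of rank $q$. We consider two regimes.

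- **(L)** The scores are linear, and $\pi_k$ and $F_k(t\mid\cdot)$ are continuous.
- **(S)** The scores, $\pi_k$ and $F_k(t\mid\cdot)$ are smooth, meaning $C^\infty$.

Let $N_k(x)=\ker Dm_k(x)$ be the space of directions that component $k$ ignores. We call a score mixture *regular* if it satisfies the next three assumptions.

**Assumption 2 (Support).** Each $\pi_k$ is positive. In regime (S), the level sets of each $m_k$ are connected.

**Assumption 3 (Distinct scores).** $N_k(x)\ne N_l(x)$ for all $x$ and $k\neq l$.

**Assumption 4 (Responsive components).** For each $k$ and each nonempty open $O\subset m_k(\mathcal X)$:

- in regime (L), the functions $F_k(\cdot\mid u)$ on $\mathcal T$ are linearly independent as $u$ ranges over some nonempty open subset of $O$;
- in regime (S), no nonzero linear differential operator in $u$, with smooth coefficients on $O$, annihilates $F_k(t\mid\cdot)$ for all $t\in\mathcal T$.

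In regime (L), this is a local form of the classical condition of Yakowitz and Spragins (1968), except that the family is now unknown. It holds for the usual survival models.

**Proposition 1.** *Let $q=1$ and $F_k(t\mid u)=H(\log\Lambda(t)+u)$, where $H$ is a real-analytic distribution function on $\mathbb R$ and $\Lambda(\mathcal T)$ contains an open subinterval of $(0,\infty)$. Then Assumption 4 holds in both regimes.*

This includes proportional odds models and Cox models, with or without frailty. The analyst need not know which model holds.

Define the space of *relations*

$$\mathcal A=\Big\{(\phi_1,\dots,\phi_K):\ \sum_{k=1}^K\pi_k(x)\,\phi_k(m_k(x))=0\ \text{ for all }x\in\mathcal X\Big\},$$

where the $\phi_k$ are continuous in regime (L) and smooth in regime (S). If the weights and scores were known, $\mathcal A=\{0\}$ would be the condition for solving (3) uniquely for the $F_k$. With a common score, it is the relevance condition imposed on a substitutional variable. Our main result is that the same condition suffices when the weights and scores are unknown.

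**Theorem 1.** *Let (3) be regular. Let $(\tilde\pi_j,\tilde m_j,\tilde F_j)_{j\le L}$ be any score mixture, regular or not, in the same regime, with $L\le K$ and the same $F$. Then $L=K$ and, after a relabelling that does not depend on $x$:*

*(a) $\tilde N_k=N_k$, and both $\tilde m_k$ and $\tilde\pi_k/\pi_k$ are functions of $m_k$;*

*(b) for each $t\in\mathcal T$ there is $\phi\in\mathcal A$ such that $\tilde R_k(t\mid x)=R_k(t\mid x)+\pi_k(x)\phi_k(m_k(x))$ for all $k$ and $x$.*

*In particular, if $\mathcal A=\{0\}$, then $R_1,\dots,R_K$ are identified up to order.*

*Conversely, suppose that $\mathcal A$ has a bounded nonzero element, and that the $F_k(\cdot\mid u)$ have densities bounded below by a positive constant on a common open interval in $\mathcal T$. Then the $R_k$ are not identified, even if the weights and scores are known.*

All proofs are in Appendix A. The idea is that a component can be cancelled by differencing along a direction it ignores, while a component that responds to this direction survives. Hence no component can be imitated by components with other scores. When $\mathcal T$ covers the range of the outcome, $R_k$ determines $\pi_k$ and $F_k(\cdot\mid m_k(x))$ separately.

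The condition $\mathcal A=\{0\}$ is easy to check in common cases, and it is generic.

**Proposition 2.** *Suppose that Assumptions 2 and 3 hold.*

*(a) If $K=2$ and $q=1$, then $\mathcal A\neq\{0\}$ if and only if $\log(\pi_2/\pi_1)=a_1(m_1)+a_2(m_2)$ for some functions $a_1,a_2$.*

*(b) Let the scores be linear, let $W$ be the span of all their coefficient vectors, and let the weights be multinomial-logistic with slopes $b_k$. Then $\mathcal A=\{0\}$ if $b_k-b_l\notin W$ for all $k\ne l$. For $K=2$ this is also necessary.*

*(c) In regime (S), fix the scores. The set of $\eta\in C^\infty(\mathcal X)^K$ for which weights proportional to $e^{\eta_k}$ give $\mathcal A\ne\{0\}$ is meagre.*

**Remark 1.** None of the main hypotheses can be dropped. If $q=d$, the score model is no restriction. If $m_1=m_2$ and $\pi_2\ge\epsilon\pi_1$, then $F$ is unchanged on replacing $(\pi_1,\pi_2,F_1)$ by

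$$\big((1+\epsilon)\pi_1,\ \pi_2-\epsilon\pi_1,\ (F_1+\epsilon F_2)/(1+\epsilon)\big).$$

Some form of Assumption 4 is needed because any outcome with $K$ values is a mixture of $K$ point masses. For $q=1$ in regime (S), however, it suffices that the functions $F_k(t\mid\cdot)$, $t\in\mathcal T$, span at least $2^{2K-1}$ dimensions on every interval. This number is eight for the cure model, so grouped survival times are allowed.

### 2.3 Identification of principal causal effects

A *score cure model* is a model with $\pi_{\rm UU}>0$ in which (1) is, for each $z$, a score mixture of order two on $\mathcal T=[0,t^*]$. The scores $m_g^{(z)}$ may differ between strata and between arms. Write $\mathcal A^{(z)}$ for the relations in arm $z$. Identification refers to the class of all score cure models with a given regime and a given $q$. Regularity is required of the true model only.

**Assumption 5 (Sufficient follow-up).** $T(z)\le t^*$ whenever $T(z)<\infty$.

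**Theorem 2.** *Let Assumption 1 hold, and let the true score cure model be regular in both arms.*

*(a) Suppose that $\mathcal A^{(1)}=\mathcal A^{(0)}=\{0\}$ and $\delta\not\equiv0$. Under Assumption 5, all strata probabilities $\pi_g(x)$, all distributions $F_g^{(z)}(\cdot\mid x)$ and all estimands in (2) are identified.*

*(b) Suppose that $\mathcal A^{(1)}=\mathcal A^{(0)}=\{0\}$. Suppose also that, for each of the pairs $(g,g')=(\mathrm{UU,CU}),(\mathrm{UC,UU}),(\mathrm{UC,CU})$, the function $\log(\pi_g/\pi_{g'})$ is not the sum of a function of $m_g^{(1)}$ and a function of $m_{g'}^{(0)}$. Then, without Assumption 5, $\mathbb P(T(z)\le t,G=g\mid X)$ is identified for all $g$, $z$ and $t\le t^*$. So are the risk ratio among the always-uncured and the signs of $\tau_{\rm UU}(t)$ and $\tau^{\rm RMST}_{\rm UU}$.*

*(c) Let $q=1$. Suppose that, in one arm, $\log(\pi_{g_z}/\pi_{\rm UU})$ is a sum of bounded functions of the two scores, and the density condition of Theorem 1 holds. Then $\tau^{\rm RMST}_{\rm UU}$ is not identified, even under Assumption 5 with known strata probabilities and scores.*

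For example, suppose that the data follow Cox models with coefficients $\gamma_g^{(z)}$ and continuous baselines, with multinomial-logistic strata. If $\gamma_{\rm UU}^{(z)}$, $\gamma_{g_z}^{(z)}$ and $b_{g_z}-b_{\rm UU}$ are linearly independent in each arm, then both mixtures are regular and have no relations. Part (a) then gives identification within the whole nonparametric class. If instead $b_{g_z}-b_{\rm UU}$ lies in the span of the other two vectors, part (c) shows that any identification must come from the assumed form of the components.

Monotonicity also becomes an empirical question. By Theorem 1, a regular mixture of order two has no representation of order one, so it cannot be mistaken for a model with $\pi_{\rm UC}\equiv0$.

The same reasoning applies beyond cure models. Let the treatment and an observed intermediate variable $D$ take finitely many values. Let $G=(D(z))_z$, and let $Y$ now denote a fully observed real outcome. Under consistency, ignorability and positivity,

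$$\mathbb P(Y\le t,D=s\mid Z=z,X=x)=\sum_{g:\,g(z)=s}\pi_g(x)\,\mathbb P(Y(z)\le t\mid G=g,X=x).\tag{4}$$

**Corollary 1.** *Suppose that each mixture (4) is a regular score mixture on $\mathcal T=\mathbb R$ with no nonzero relation, and that the $\pi_g$ are pairwise distinct functions. Then, among score models, every $\pi_g$ and every conditional law of $Y(z)$ given $(G,X)$ is identified.*

This covers, for instance, noncompliance with defiers and a direct effect of assignment.

## 3 Inference

### 3.1 Posterior consistency

Let $\theta=(R_g^{(z)})$ collect the four subdistribution functions of a score cure model, with the supremum norm over $[0,t^*]\times\mathcal X$. Under Assumption 5, $\theta$ and the law of $X$ determine all the estimands.

**Proposition 3.** *Let $\Theta$ be a compact set of score cure models that satisfy Assumption 5 and whose components have densities. Let the true $\theta_0\in\Theta$ satisfy the hypotheses of Theorem 2(a). If a prior on $\Theta$ charges every Kullback–Leibler neighbourhood of $\theta_0$, then for every $\epsilon>0$ the posterior probability of $\{\|\theta-\theta_0\|_\infty\ge\epsilon\}$ tends to zero almost surely.*

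The set $\Theta$ may be infinite-dimensional, for instance a class with linear scores and uniformly Lipschitz weights and components on a bounded domain.

### 3.2 An identification formula

We now take regime (S) with $q=1$ and $K=2$. Fix times $t_1,\dots,t_J$ and put $f(x)=(F(t_a\mid x))_{a\le J}$. Derivatives are taken in $(x_1,x_2)$ only. Let $V_r(x)\subset\mathbb R^J$ be the span of the derivatives of $f$ of orders $0$ to $r$. Consider the observable condition

$$\dim V_2(x)=6,\qquad \dim V_3(x)\ge8.\tag{5}$$

A general $f$ can have $\dim V_3=10$, whereas a score mixture of order two has $\dim V_3\le8$. The score model is therefore refutable.

Under (5), the components are recovered in three steps.

1. Find a nonzero symmetric $2\times2$ matrix $Q$ with $\sum_{i,j}Q_{ij}\partial_i\partial_j\partial_lf\in V_2$ for $l=1,2$. Factor it as a multiple of $v_1v_2^\top+v_2v_1^\top$, with unit vectors $v_1(x),v_2(x)$. Regard these as differentiation operators, and write $v_2v_1-v_1v_2=\alpha_1v_1+\alpha_2v_2$.
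2. Use the basis $f,v_1f,v_2f,v_1^2f,v_2v_1f,v_2^2f$ of $V_2$. Let $\beta_1$ be the coefficient of $v_2^2f$ in $v_2^2v_1f$, and let $\beta_2$ be the coefficient of $v_1^2f$ in $v_1^2v_2f$.
3. Put $\kappa=v_1\beta_2-v_2\beta_1+\alpha_1\beta_1+\alpha_2\beta_2$.

**Proposition 4.** *Let a score mixture of order two satisfy (5) at $x$. Near $x$, these steps are well defined, $\kappa\neq0$ and, up to labelling,*

$$R_2(t\mid\cdot)=\kappa^{-1}(v_2-\beta_2-\alpha_1)(v_1-\beta_1)F(t\mid\cdot),\qquad t\in\mathcal T.\tag{6}$$

*Exchanging the roles of $v_1$ and $v_2$ gives $R_1$.*

*Conversely, let the mixture be regular. Suppose that, on an open set, $(m_1,m_2)$ are local coordinates on the $(x_1,x_2)$-planes, and that $\log(\pi_2/\pi_1)$ has a nonzero mixed derivative in these coordinates. Then each point of a dense open subset satisfies (5) for suitable times.*

Any known smooth change of covariates may be made first. This is needed for linear scores with logistic weights, whose log-odds is additive on planes but need not be on curved surfaces.

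### 3.3 Estimation at the parametric rate

Although (6) involves derivatives, its averages can be estimated at rate $\sqrt n$. Let $\Omega\subset\mathcal X$ be a closed box. Let $\omega\ge0$ be a smooth nonzero weight supported in its interior, and define

$$\tau^\omega=\frac{\mathbb E\big[\omega(X)\int_0^{t^*}\{R^{(0)}_{\rm UU}(t\mid X)-R^{(1)}_{\rm UU}(t\mid X)\}\,dt\big]}{\mathbb E[\omega(X)\pi_{\rm UU}(X)]}.$$

This is $\tau_{\rm UU}^{\rm RMST}$ in the population reweighted by $\omega$.

**Assumption 6 (Estimation).**

- Condition (5) holds on $\Omega$ in both arms, and $\delta\not\equiv0$ on $\Omega$.
- $X$ has a smooth positive density $p_X$. Each $x$-derivative of $F^{(z)}(t\mid x)$ is locally bounded, uniformly in $t$.
- The probabilities $e_z(t,x)=\mathbb P(Z=z,C\ge t\mid X=x)$ are known and bounded away from zero for $t\le t^*$.

The variable $\xi^{(z)}(t)=\mathbb I(Z=z,Y\le t)\,\Delta/e_z(Y,X)$ has conditional mean $F^{(z)}(t\mid X)$. Collect in a vector $\xi$ the constant $1$ and, for both arms, the variables $\xi^{(z)}(t_a)$, $\xi^{(z)}(t^*)$ and $\int_0^{t^*}\xi^{(z)}(t)\,dt$. Estimate $\nu(x)=p_X(x)\mathbb E[\xi\mid X=x]$ by

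$$\hat\nu(x)=\frac1{nb_n^d}\sum_{i=1}^n\xi_i\,\mathsf K\Big(\frac{x-X_i}{b_n}\Big).$$

Here $\mathsf K$ is a smooth compactly supported kernel of order $s>d+12$, and $b_n=n^{-c}$ with $1/(2s)<c<1/(2d+24)$.

Dividing $\hat\nu$ by its first coordinate estimates the conditional means. Apply (6) to these estimates, solving steps 1 and 2 by least squares with $\|Q\|=1$, and labelling the directions continuously over $\Omega$. Select one component from each arm so that the two estimated weights $\hat R(t^*\mid\cdot)$ are closest in $L^2(\Omega)$, and label these UU. Substitute them and the estimate of $p_X$ into $\tau^\omega$, using the control arm in the denominator. Call the result $\hat\tau^\omega$.

**Theorem 3.** *Consider a score cure model in regime (S) with $q=1$. Under Assumptions 1, 5 and 6, there is a bounded, mean-zero function $\psi$ such that*

$$\sqrt n(\hat\tau^\omega-\tau^\omega)=\frac1{\sqrt n}\sum_{i=1}^n\psi(X_i,Z_i,Y_i,\Delta_i)+o_{\mathbb P}(1)\ \rightsquigarrow\ \mathrm N(0,\mathbb E\psi^2).$$

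## 4 Discussion

Model-based principal stratification can draw identification from a source other than distributional shape, namely that different strata respond to different features of the covariates. Theorem 1 determines when this source is enough.

The result needs at least two continuous covariates and distinct scores. It therefore does not contain the Cox result of Torrini et al. (2026), which allows a single covariate. One should also expect weak identification when the scores are nearly parallel or the log-odds is nearly additive.

Theorem 3 shows that the parametric rate is attainable, but only for weighted effects and with known treatment and censoring probabilities. Its estimator uses high-order derivatives and is not meant for small trials. Efficient estimation of unweighted effects and the frequentist coverage of credible sets remain open.

## Appendix A. Proofs

### A.1 Proofs of Section 2

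Throughout, functions of $x$ or $u$ are continuous in regime (L) and smooth in regime (S). For a score $n$, an *$n$-sum* is a finite sum $\sum_iw_i(x)C_i(t,n(x))$. In regime (L), $n$-sums are preserved by translating $x$. In regime (S), they are preserved by linear differential operators in $x$, by the chain rule.

**Lemma 1 (Separation).** *Let $m,n_1,\dots,n_M$ be scores with $\ker Dn_j(x_0)\ne\ker Dm(x_0)$ for all $j$. Let $A(t\mid u)$ satisfy Assumption 4, and let $E_j$ be an $n_j$-sum. If*

$$w(x)A(t\mid m(x))=\sum_{j=1}^ME_j(t,x)\tag{7}$$

*for all $t\in\mathcal T$ and all $x$ near $x_0$, then $w(x_0)=0$. In regime (S), the left side may be replaced by a finite sum $\sum_\alpha w_\alpha(x)(\partial_u^\alpha A)(t\mid m(x))$, and then $w_\alpha(x_0)=0$ for every $\alpha$.*

*Proof.* The kernels have the same dimension, so none of the $\ker Dn_j(x_0)$ is contained in $\ker Dm(x_0)$. Suppose that the conclusion fails.

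*Regime (L).* Since $m$ is an open map, there is a nonempty open set $U$ on which (7) holds and $w\neq0$, and such that the functions $A(\cdot\mid u)$, $u\in m(U)$, are linearly independent. Choose $y\in U$ and $h_j\in\ker n_j\setminus\ker m$. Let $s$ be the total number of summands on the right of (7), and fix an integer $r>s$. Consider the grid

$$y+i_1h_1+\dots+i_Mh_M,\qquad i_j\in\{0,\dots,r-1\}.$$

Rescale the $h_j$ so that the grid lies in $U$ and $|m(h_{j+1})|\le|m(h_j)|/(2r)$. Then $m$ takes $r^M$ distinct values on the grid. The left sides of (7) at the grid points are thus $r^M$ linearly independent functions of $t$.

On the other hand, $n_j$ does not depend on $i_j$, so it takes at most $r^{M-1}$ values on the grid. The right sides therefore span at most $sr^{M-1}<r^M$ dimensions, a contradiction.

*Regime (S).* On a neighbourhood $U$ of $x_0$, choose smooth vector fields $v_j$ with $v_jn_j=0$ and with $v_jm$ nowhere zero. We shall repeatedly replace $U$ by a nonempty open subset, which need not contain $x_0$. Let $r$ be the largest $|\alpha|$ with $w_\alpha\not\equiv0$ on $U$. Shrink $U$ so that the *leading polynomial* $\sum_{|\alpha|=r}w_\alpha(x)\zeta^\alpha$, in the variable $\zeta\in\mathbb R^q$, is nonzero at each $x$.

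Any $s$ smooth functions $w_1,\dots,w_s$ are annihilated, on a smaller open set, by a product of at most $s$ operators of the form $v_j-a(x)$. Indeed, if $w_1\not\equiv0$, restrict to the set where $w_1\neq0$ and apply $v_j-(v_jw_1)/w_1$. Then continue with the images of $w_2,\dots,w_s$. Because $v_jn_j=0$, the resulting product also annihilates $\sum_iw_iC_i(t,n_j)$.

Use such a product to remove $E_1$ from (7). The image of $E_2$ is again an $n_2$-sum, which we remove next, and so on. Each factor $v_j-a$ preserves the form of the left side, raises its order by one, and multiplies its leading polynomial by the nonzero linear form $\langle v_jm,\zeta\rangle$. We end with

$$\sum_\alpha c_\alpha(x)(\partial_u^\alpha A)(t\mid m(x))=0\qquad\text{for all }t\in\mathcal T,$$

with a nonzero leading polynomial. Substituting $x=\sigma(u)$, where $\sigma$ is a smooth local right inverse of $m$, contradicts Assumption 4. ∎

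**Proof of Theorem 1.** We start from the identity

$$\sum_{k\le K}R_k=\sum_{j\le L}\tilde R_j.\tag{8}$$

*Step 1: the scores.* Fix $x$ and $k$. If no $\tilde N_j(x)$ were equal to $N_k(x)$, then isolating $R_k$ in (8) and applying Lemma 1 would give $\pi_k(x)=0$. Hence each of the $K$ distinct spaces $N_k(x)$ occurs among the $L\le K$ spaces $\tilde N_j(x)$. Thus $L=K$, and a unique permutation matches them at $x$.

The sets on which a given permutation does so are closed and disjoint, and they cover $\mathcal X$. By connectedness, one permutation works everywhere. Relabel so that $\tilde N_k=N_k$. Then $\tilde m_k$ is constant on each level set of $m_k$, by linearity in regime (L) and by connectedness of the level sets in regime (S).

*Step 2: the weights.* In regime (L), let $x_0$ and $x_0+h$ lie in $\mathcal X$, with $h\in N_k$. For $x$ near $x_0$, apply to (8) the operation

$$E\mapsto\tilde\pi_k(x+h)E(t,x)-\tilde\pi_k(x)E(t,x+h).$$

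It cancels $\tilde R_k$ and turns $R_k$ into $w(x)F_k(t\mid m_k(x))$, where

$$w(x)=\tilde\pi_k(x+h)\pi_k(x)-\tilde\pi_k(x)\pi_k(x+h).$$

The remaining terms are $m_l$-sums and $\tilde m_l$-sums with $l\ne k$. Lemma 1 gives $w(x_0)=0$.

In regime (S), take a local vector field $v$ with values in $N_k$, and apply $E\mapsto\tilde\pi_k\,vE-(v\tilde\pi_k)E$ instead. Again $\tilde R_k$ cancels, and now $w=-\pi_k^2\,v(\tilde\pi_k/\pi_k)$. Lemma 1 gives $w=0$.

In both regimes, $\tilde\pi_k/\pi_k$ is therefore constant on the level sets of $m_k$. This proves (a).

*Step 3: the components.* By (a), for fixed $t$, the function $(\tilde R_k-R_k)/\pi_k$ equals $\phi_k(m_k)$ for some $\phi_k$. Composing with local right inverses of $m_k$ shows that $\phi_k$ is continuous, respectively smooth. Equation (8) says that $\phi\in\mathcal A$, which proves (b).

*Converse.* Let $\phi\in\mathcal A$ be bounded and nonzero. Let $\varphi\ge0$ be a nonzero smooth function with compact support in the common interval. For all small $\epsilon$,

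$$\tilde F_k(t\mid u)=F_k(t\mid u)+\epsilon\,\phi_k(u)\varphi(t)\tag{9}$$

is a distribution function. With the original weights and scores, these give infinitely many different decompositions of $F$. ∎

**Proof of the bound in Remark 1.** For $q=1$, an operator of order $r$ turns one term of (8) into a sum of at most $r+1$ summands. Eliminating that term raises the total order to at most $2r+1$. Steps 1 and 2 each eliminate at most $2K-1$ terms, so the final ordinary differential equation has order at most $2^{2K-1}-1$. Its leading coefficient does not vanish, so its solutions span fewer than $2^{2K-1}$ dimensions. ∎

**Proof of Proposition 1.** Suppose that $\sum_ic_iH(y+u_i)=0$ on an interval, with distinct $u_i$. By analyticity, this holds on $\mathbb R$. Differentiate and take Fourier transforms. The transform of $H'$ is nonzero near the origin, so $\sum_ic_ie^{\mathrm i\zeta u_i}=0$ for small $\zeta$, and all $c_i$ vanish. This gives regime (L).

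Exchanging the roles of $u$ and $\log\Lambda(t)$ shows that the functions $F_k(t\mid\cdot)$ span an infinite-dimensional space on every interval. A nonzero ordinary differential operator has a finite-dimensional kernel on some subinterval, which gives regime (S). ∎

**Proof of Proposition 2.** (a) By Assumption 3, the map $(m_1,m_2)$ has rank two, so it has a local right inverse on a rectangle around each of its values. If the log-odds is additive, it follows that $a_1$ and $a_2$ are as regular as the weights, and $(e^{a_1},-e^{-a_2})\in\mathcal A$.

Conversely, let $0\ne\phi\in\mathcal A$. The functions $\phi_1(m_1)$ and $\phi_2(m_2)$ have the same closed zero set. If $x_0$ belongs to it, then varying $m_2$ with $m_1$ fixed shows that $\phi_2$ vanishes near $m_2(x_0)$. The zero set is thus open, hence empty. Therefore $\log(\pi_2/\pi_1)=\log|\phi_1(m_1)|-\log|\phi_2(m_2)|$.

(b) Choose $h\perp W$ such that the numbers $b_k^\top h$ are distinct. The scores are constant along $x+sh$, so a relation gives

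$$\sum_k\pi_k(x)\phi_k(m_k(x))\,e^{s\,b_k^\top h}=0$$

for small $s$. Hence every term vanishes. If $K=2$ and $b_2-b_1\in W$, the log-odds is additive, and the formula in (a) gives a nonzero relation.

(c) Relations are unchanged when all weights are multiplied by a common positive function, so take $\pi_k=e^{\eta_k}$. Fix a countable dense subset of $\mathcal X$. If $0\neq\phi\in\mathcal A$, then for some $k$ and some $x_0$ in this subset we have $\phi_k(m_k(x_0))\ne0$. Near $x_0$,

$$\pi_k=-\sum_{l\ne k}\pi_l\,\phi_l(m_l)\big/\phi_k(m_k).$$

The $K\binom{r+d}{d}$ Taylor coefficients of $(\pi_1,\dots,\pi_K)$ at $x_0$ up to order $r$ are then rational functions of $(K-1)\binom{r+d}d+K\binom{r+q}q$ variables. Since $q<d$, the latter number is smaller for large $r$. The coefficients thus lie in a semialgebraic set of positive codimension, which is nowhere dense.

The map from $\eta$ to these coefficients is continuous and open, so the preimage of this set is nowhere dense. Take the countable union over $k$ and $x_0$. ∎

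**Proof of Theorem 2.** For (a) and (b), consider a competing model. By Theorem 1, it has the true subdistribution functions in each arm, up to order. Let its UU component correspond to the true stratum $g\in\{\mathrm{UU,UC}\}$ under treatment, and to $g'\in\{\mathrm{UU,CU}\}$ under control. We show that $g=g'=\mathrm{UU}$.

(a) Evaluating at $t^*$ gives $\pi_g=\tilde\pi_{\rm UU}=\pi_{g'}$. The identity $\pi_{\rm UU}\equiv\pi_{g_z}$ would put $(1,-1)$ in $\mathcal A^{(z)}$, and $\pi_{\rm UC}\equiv\pi_{\rm CU}$ would give $\delta\equiv0$. Hence $g=g'=\mathrm{UU}$. The weights are the values of the subdistribution functions at $t^*$, and $\pi_{\rm CC}$ is the remainder. The component distributions and the estimands follow.

(b) By Theorem 1(a),

$$\tilde\pi_{\rm UU}=c_1\big(m_g^{(1)}\big)\,\pi_g=c_0\big(m_{g'}^{(0)}\big)\,\pi_{g'}$$

for positive functions $c_1,c_0$. Thus $\log(\pi_g/\pi_{g'})$ is additive, which forces $g=g'=\mathrm{UU}$. The risk ratio equals $\mathbb ER_{\rm UU}^{(1)}(t\mid X)/\mathbb ER_{\rm UU}^{(0)}(t\mid X)$ whenever it is defined. The signs follow from

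$$\bar\pi_{\rm UU}\,\tau_{\rm UU}(t)=\mathbb E\big[R_{\rm UU}^{(0)}(t\mid X)-R_{\rm UU}^{(1)}(t\mid X)\big].$$

(c) In the arm concerned, use (9) with the relation $(e^{a_1},-e^{-a_2})$, taking UU as the first component. This preserves the law of the data and Assumption 5. It changes $\tau_{\rm UU}^{\rm RMST}$ by

$$\pm\,\epsilon\;\mathbb E\big[e^{a_1(m_1(X))}\mid G=\mathrm{UU}\big]\int\varphi(t)\,dt\ne0.\qquad∎$$

**Proof of Corollary 1.** Fix a stratum $g$ of a competing model. For each $z$, Theorem 1 matches its component in (4) with that of a true stratum $g'$ satisfying $g'(z)=g(z)$. Letting $t\to\infty$ gives $\tilde\pi_g=\pi_{g'}$. The true weights are distinct, so $g'$ does not depend on $z$. Hence $g'=g$. ∎

### A.2 Proofs of Section 3

**Proof of Proposition 3.** The covariate, treatment and censoring laws factor out of the likelihood, so we fix them at their true values. Let $P_\theta$ be the resulting law of one observation.

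Uniform convergence of $\theta$ implies weak convergence of the law of $(X,Z,T,C)$. Since $T\ne C$ almost surely, the map $\theta\mapsto P_\theta$ is weakly continuous. The image of $\{\theta\in\Theta:\|\theta-\theta_0\|_\infty\ge\epsilon\}$ is therefore weakly compact. By Theorem 2(a), it does not contain $P_{\theta_0}$.

Schwartz's theorem states that, in a dominated i.i.d. model whose prior charges every Kullback–Leibler neighbourhood of the true law, the posterior mass of every weak neighbourhood of that law tends to one almost surely (Ghosal and van der Vaart, 2017, Chapter 6). Apply it to the complement of this image. ∎

**Proof of Proposition 4.** Let $A_k(u)=(F_k(t_a\mid u))_{a\le J}$, and write $A_k,A_k',\dots$ for its derivatives evaluated at $m_k(x)$. By the chain rule, $V_r$ lies in the span of the derivatives of $A_1$ and $A_2$ of order at most $r$. Condition (5) is open. It forces the eight vectors of order at most three to be independent, and $V_2$ to be spanned by those of order at most two.

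*The directions.* Let $\ell_k$ be the gradient of $m_k$ in $(x_1,x_2)$. Modulo $V_2$,

$$\partial_i\partial_j\partial_lf=\sum_{k=1}^2\pi_k\,\ell_{ki}\ell_{kj}\ell_{kl}\,A_k'''.$$

These vectors span two dimensions, so $\pi_1,\pi_2>0$ and $\ell_1,\ell_2$ are independent. The condition in step 1 thus reads $\ell_1^\top Q\ell_1=\ell_2^\top Q\ell_2=0$. Its solutions are the multiples of $v_1v_2^\top+v_2v_1^\top$ with $v_k\perp\ell_k$. Hence $v_km_k=0$.

*The coefficients.* Put $\beta_k^*=v_k\log\pi_k$, $\mu=v_1m_2\ne0$ and $\lambda=v_1\log(\pi_2/\pi_1)$. Then

$$y:=(v_1-\beta_1^*)f=\pi_2(\lambda A_2+\mu A_2').\tag{10}$$

Since $v_2m_2=0$, the vectors $y$, $v_2y$ and $v_2^2y$ lie in the plane spanned by $A_2$ and $A_2'$. The first two are independent, as their expansions in the basis of step 2 show. So $v_2^2y$ is a combination of $f,v_1f,v_2f,v_2v_1f$. But

$$v_2^2y=v_2^2v_1f-\beta_1^*v_2^2f-2(v_2\beta_1^*)v_2f-(v_2^2\beta_1^*)f.$$

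Hence $\beta_1=\beta_1^*$, and symmetrically $\beta_2=\beta_2^*$.

*The formula.* Applying $v_2v_1-v_1v_2=\alpha_1v_1+\alpha_2v_2$ to $m_2$ gives $v_2\mu=\alpha_1\mu$. Applying it to $\log\pi_2$ gives $v_2\lambda-\alpha_1\lambda=\kappa$. Therefore

$$(v_2-\beta_2-\alpha_1)y=\pi_2\big\{(v_2\lambda-\alpha_1\lambda)A_2+(v_2\mu-\alpha_1\mu)A_2'\big\}=\kappa\,\pi_2A_2.\tag{11}$$

The left side is nonzero because $y$ and $v_2y$ are independent, so $\kappa\ne0$. The computations (10) and (11) hold equally with $F(t\mid\cdot)$ in place of $f$, which proves (6).

*Converse.* Consider the eight functions $t\mapsto(\partial_u^iF_k)(t\mid m_k(x))$, for $i\le3$ and $k=1,2$. They are independent for an open set of $x$. If they were dependent throughout some open set, Cramer's rule, applied where their rank is maximal, would give a nontrivial linear dependence with smooth coefficients. This contradicts Lemma 1. They are thus independent on a dense open set, and at each such point they remain independent on a suitable finite set of times.

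Now choose $v_k\perp\ell_k$ and put $\beta_k=\beta_k^*$. Equations (10) and (11) still hold, and $\kappa=\mu\,v_2(\lambda/\mu)$ is a nonzero multiple of the mixed derivative. So $V_2$ contains $A_2$ by (11), and $A_2'$ by (10). Inspecting $f$, $v_2f$, $v_2^2f$ and $v_1^2f$ in turn shows that it contains $A_1$, $A_1'$, $A_1''$ and $A_2''$. Finally, $v_2^3f$ and $v_1^3f$ place $A_1'''$ and $A_2'''$ in $V_3$. ∎

**Proof of Theorem 3.** We follow the usual linearization of kernel functionals (Newey, 1994).

*Smoothness of the procedure.* At the true $f$, the least-squares problem in step 1 has a simple smallest eigenvalue, and $Q$ is indefinite and nonsingular. Near the truth, $v_1$ and $v_2$ are therefore smooth functions of the derivatives of $f$ up to order three. The basis in step 2 stays independent, $\kappa$ stays away from zero, and (6) does not depend on the signs of $v_1$ and $v_2$.

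Moreover, (6) is linear in $F(t\mid\cdot)$ with coefficients free of $t$, so it can be integrated over $t$. With correct labels, the numerator and denominator of $\hat\tau^\omega$ thus have the form

$$\Psi(\hat\nu)=\int\omega(x)\,\Phi\big(x,(\partial^\alpha\hat\nu(x))_{|\alpha|\le6}\big)\,dx,$$

where $\Phi$ is smooth near the compact set of its true arguments over $\Omega$. By Proposition 4, $\Psi(\nu)$ is the corresponding true quantity.

*Convergence and labels.* The vector $\xi$ is bounded and $\nu$ is smooth. Taylor's formula for the bias, and Bernstein's inequality on a grid of polynomial size for the fluctuation, give

$$\|\hat\nu-\nu\|_{C^6(\Omega)}=O_{\mathbb P}\Big(b_n^s+\sqrt{\frac{\log n}{nb_n^{d+12}}}\Big)=o_{\mathbb P}(n^{-1/4}).$$

The estimated weights therefore converge uniformly on $\Omega$. On $\Omega$ we have $\pi_{\rm UU}\not\equiv\pi_{g_z}$ because $\kappa\ne0$, and $\pi_{\rm UC}\not\equiv\pi_{\rm CU}$ by assumption. So the labels are correct with probability tending to one.

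*Linearization.* Expand $\Phi$ to first order and integrate by parts. There are no boundary terms, because $\omega$ has compact support in the interior of $\Omega$. We obtain

$$\Psi(\hat\nu)-\Psi(\nu)=\int\chi^\top(\hat\nu-\nu)\,dx+O_{\mathbb P}\big(\|\hat\nu-\nu\|^2_{C^6(\Omega)}\big)$$

for a fixed smooth, compactly supported function $\chi$. The remainder is $o_{\mathbb P}(n^{-1/2})$. Since $\mathsf K$ has order $s$,

$$\int\chi^\top\hat\nu\,dx=\frac1n\sum_{i=1}^n\xi_i^\top\!\int\chi(X_i+b_nu)\,\mathsf K(u)\,du=\frac1n\sum_{i=1}^n\xi_i^\top\chi(X_i)+O(b_n^s).$$

Here $b_n^s=o(n^{-1/2})$, and $\int\chi^\top\nu\,dx=\mathbb E[\xi^\top\chi(X)]$. The numerator and denominator are thus asymptotically linear, with bounded influence functions. The true denominator is positive, so the delta method and the central limit theorem complete the proof. ∎
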